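# A short proof of Anco's theorem on Yang–Mills fields coupled to antisymmetric tensor fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anco constructed a nonlinear gauge theory of 1-forms and 2-forms in four dimensions, with an arbitrary Chern–Simons mass matrix, and showed that it is the unique two-derivative deformation of the free theory with its first-order terms. We give a short proof. Gauge invariance follows from the Bianchi identity of a single connection. Uniqueness holds because every consistent vertex is equivalent to an exterior polynomial, and a 4-form has room for at most four factors. The same two facts give the classification of first-order deformations and their obstructions, and correct its massive parity-odd case.

## 1. Introduction

The main result of Anco [1] is his Theorem 6: an explicit theory combining Yang–Mills, Freedman–Townsend and Higgs-type couplings is gauge invariant and is determined by its first-order terms. His Theorem 4 is the general uniqueness statement, Theorem 5 treats the Chapline–Manton coupling, and Theorem 3 classifies the first-order terms.

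The proof in [1] starts from an ansatz with 23 coefficient tensors for the gauge transformations. It solves a hierarchy of Lie-derivative and commutator equations, referring to three earlier papers for the methods. Gauge invariance of the result is checked by cancelling ten families of terms.

Parts of the problem have other treatments. Auxiliary-field Lagrangians go back to Freedman and Townsend [3]. They give simple constructions of the massless theories (Henneaux–Knaepen [4], Anco [2]) and of theories with Stückelberg masses (Theis [6]). Vertices for massless forms of degree at least two were classified using antifields and characteristic cohomology [4, 5]. Frias and Grigoriev [7] give a finite-dimensional deformation method under the assumption that the presymplectic structure is undeformed. I know of no other proof of Anco's theorem for a general mass matrix.

**What is new.** We prove Theorems 3–6 of [1] from two statements.

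1. For any mass matrix, the vector potential and the auxiliary field form one connection. Anco's parity-even quadratic relations are the components of its Jacobi identity. One formula, (7), gives both gauge invariance and the obstructions.
2. Every consistent two-derivative vertex, of any order, is equivalent to an exterior polynomial in the potentials, the field strengths and their duals (Lemma 2).

We need no ansatz for the gauge transformations, no commutators of them, no antifields and no theorem on characteristic cohomology. The main theorem is proved in §§3–5, and the classification in §6. Section 7 gives a deformation missing from the list in [1].

The auxiliary field is taken from [2–4], and Lemma 1 is Cartan's homotopy for the Weil algebra. The first step of Lemma 2 is the descent method in Brandt's formulation [8]; we prove the case needed. The outside inputs are the Poincaré lemmas and the finite-dimensional representation theory of the Lorentz algebra.

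## 2. Statement

Let $V,W$ be finite-dimensional real vector spaces with nondegenerate symmetric forms $(\cdot,\cdot)$, and let $m:V\to W$ be linear. Spacetime is an oriented Lorentzian 4-manifold; other signatures change only signs. We omit wedge symbols and extend multilinear maps to forms in the order written.

The fields $\phi=(A,B)$ are a $V$-valued 1-form and a $W$-valued 2-form. The parameters $\epsilon=(\xi,\chi)$ are a $V$-valued function and a $W$-valued 1-form. With $F=dA$ and $H=dB$, the free theory is
$$L_2=\tfrac12(F,*F)-\tfrac12(H,*H)+(B,mF),\qquad \delta_0\phi=d\epsilon .$$
Its field equations are $E:=(d{*F}+m^TH,\ d{*H}+mF)=0$.

A *deformation* is a pair of formal series $L=L_2+L_3+\cdots$ and $\delta=\delta_0+\delta_1+\cdots$, with $\delta\phi$ linear in $\epsilon$, such that $\delta L$ is exact for every metric. Subscripts give the polynomial degree in the fields, and $(L_{p+2},\delta_p)$ is the part of *order* $p$. The terms are Lorentz-invariant polynomials in the fields, the parameters and their covariant derivatives. Parity violation is allowed. Each term of $L$ has at most two derivatives, and each term of $\delta\phi$ at most one. Spacetime curvature counts as two derivatives.

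This class contains Anco's geometrical deformations, which are built from $d$, $*$ and $\wedge$. He puts the two-derivative bound on the field equations. That is equivalent, since up to an exact form $nL_n$ is $\phi$ paired with the Euler–Lagrange expression of $L_n$.

An *equivalence* consists of derivative-free changes $\phi\mapsto\phi+O(\phi^2)$ and $\epsilon\mapsto\epsilon+O(\phi)\epsilon$, and the addition of an exact form to $L$.

The *couplings* are skew brackets on $V$ and $W$, a linear map $\rho:W\to\operatorname{End}V$, and a trilinear form $e(w;v,v')$ on $W\times V\times V$, symmetric in $v,v'$. For $u,v\in V$ and $w\in W$ put
$$S_uv=[u,v]+\rho(mv)u,\qquad T_uw=[mu,w]+m\rho(w)u .$$
We consider three conditions.

**(L)** $m[u,v]=[mu,mv]$, the operators $S_u,T_u$ are skew-adjoint, and $e(mv;v,v)=0$.

**(Q1)** Both brackets satisfy the Jacobi identity, $\rho$ is a representation, and
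$$\rho(w)[u,v]-[\rho(w)u,v]-[u,\rho(w)v]=\rho(T_vw)u-\rho(T_uw)v .\tag{1}$$

**(Q2)** $e(T_uw;v,v)+2e(w;S_uv,v)=0$, and
$$e([w,w'];v,v)=2e(w;\rho(w')v,v)-2e(w';\rho(w)v,v).$$

**Theorem.**

(i) *Existence. Couplings satisfying* (L), (Q1) *and* (Q2) *define a deformation, given explicitly by* (5), (6) *and* (8). *Its cubic vertex, with $K=*H$, is*
$$L_3=\big(\tfrac12[A,A]+\rho(K)A,\,*F\big)+\tfrac12\big(B,[K+mA,K+mA]\big)-e\big(K+\tfrac13mA;A,F\big).\tag{2}$$

(ii) *Uniqueness. Two deformations that agree below order $p\ge2$ also agree at order $p$, after an equivalence that leaves the lower orders unchanged. A deformation is determined up to equivalence by $L_3$.*

(iii) *Classification. Up to equivalence, the first-order deformations are exactly those with vertex* (2) *and couplings satisfying* (L). *Such a deformation extends to second order if and only if* (Q1) *and* (Q2) *hold. It then extends to all orders.*

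Anco's tensors $a,k,b$ are our two brackets and $\rho$. His tensor $j$ is $\operatorname{ad}^*\circ\,m$, by one of his linear relations; here $\operatorname{ad}^*_w=-(\operatorname{ad}_w)^T$. If $e=0$ or $m=0$, our conditions are his. Parts (i) and (ii) contain his Theorems 4, 5 and 6. Part (iii) is his Theorem 3, corrected when both $e$ and $m$ are nonzero.

## 3. Existence

Assume only (L) for now.

### One connection

Extend the two brackets to a skew bracket on $V\oplus W$ by
$$[u,w]=-\rho(w)u+T_uw .$$
The map $\pi(u+w)=mu+w$ onto $W$ preserves brackets.

An element of $V\oplus W$ vanishes exactly when its $V$-component and its image under $\pi$ do. Apply this to the Jacobiator. Its image under $\pi$ is the Jacobiator of $W$. Its $V$-components on triples of types $VVV$, $VVW$ and $VWW$ give the Jacobi identity of $V$, equation (1), and the representation property of $\rho$. Thus **(Q1) says exactly that $V\oplus W$ is a Lie algebra.**

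Introduce an independent $W$-valued 1-form $K$, and put
$$C=A+K,\qquad \Omega=\pi C=K+mA .$$
The curvature $\mathcal F=dC+\frac12[C,C]$ has $V$-component and $\pi$-image
$$P=dA+\tfrac12[A,A]+\rho(K)A,\qquad R=d\Omega+\tfrac12[\Omega,\Omega].\tag{3}$$
Its $W$-component is therefore $R-mP$. Differentiating $\mathcal F$ gives the Bianchi identity
$$d\mathcal F+[C,\mathcal F]=J,\qquad J:=\tfrac12[C,[C,C]],$$
and $J=0$ if and only if (Q1) holds. In components,
$$\begin{aligned}
dA&=P-\tfrac12[A,A]-\rho(K)A, & dP&=-S_AP-\rho(K)P+\rho(R)A+J_V,\\
dK&=R-mP-\tfrac12[K,K]-T_AK,\quad & dR&=-[\Omega,R]+\pi J .
\end{aligned}\tag{4}$$
We read these in the free differential graded-commutative algebra on $A,K,B$, where 5-forms need not vanish. Give $A,K,P,R$ the *weights* $0,1,1,2$. Since $J_V$ is at most quadratic in $K$, the operator $d$ raises weight by at most one.

### The variation formula

Let $\tau(A,K,P)$ be any exterior polynomial of form degree 4 and weight at most 2, with no quadratic term. By (4),
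$$d\tau=\theta+(Y,R),$$
where $\theta$ and $Y$ are polynomials in $A,K,P$ of weights at most 3 and 1. Set
$$L=\tfrac12(P,*P)-\tfrac12(K,*K)+(B,R)+\tau .\tag{5}$$
With $D=d+\operatorname{ad}^*_\Omega$, define
$$\delta A=d\xi+[A,\xi]+\rho(K)\xi,\qquad \delta K=-T_\xi K,\qquad \delta B=D\chi-\operatorname{ad}^*_{m\xi}B-Z,\tag{6}$$
where $(Z,w)=(\rho(w)\xi,*P)+(\iota Y,w)$. Here $\iota$ is the odd derivation with $\iota A=\xi$ and $\iota B=\chi$ that kills $K,P,*P,R,DB,\epsilon,d\epsilon$. We claim that
$$\boxed{\ \delta L=\iota\alpha+\text{exact},\qquad \alpha=(J_V,*P)+(B,\pi J)+\theta .\ }\tag{7}$$

Indeed, (6) without $Z$ is the derivation $\delta'=d\iota+\iota d$. By (4), $\delta'P=-S_\xi P+\rho(R)\xi+\iota J_V$. Since $S_\xi$ and $T_\xi$ are skew, the first two terms of (5) vary by $(\rho(R)\xi+\iota J_V,*P)$. The last two vary by an exact form plus
$$\iota d\big((B,R)+\tau\big)=\iota\big((DB,R)+(B,\pi J)+\theta+(Y,R)\big)=\iota\big((B,\pi J)+\theta\big)+(\iota Y,R).$$
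The term $-Z$ cancels the two terms containing $R$. This proves (7).

After an integration by parts, (5) is a quadratic polynomial in $K$ whose Hessian is nondegenerate at $A=B=0$. The $K$-equation therefore has a unique solution $K=*H+O(\phi^2)$, with at most one derivative in each term. Substitute it into $L$, $\delta A$ and $\delta B$. The derivative bounds hold, and (7) survives because $L$ is stationary in $K$.

If $e=0$ and (Q1) holds, take $\tau=0$. Then $\alpha=0$, so the theory is gauge invariant. Put $Q=*K$, $F_A=dA+\frac12[A,A]$ and $H_A=dB+\operatorname{ad}^*_{mA}B$. The $K$-equation and the resulting Lagrangian are
$$(Q-DB,w)=(\rho(w)A,*P)\quad(w\in W),\qquad L=\tfrac12(*P,F_A)+\tfrac12(*Q,H_A)+(B,mF_A).$$
With (3) and (6), these are the formulas defining the theory of Anco's Theorem 6.

### The coupling $e$

Let $\mathcal P$ be the free graded-commutative algebra on $A,K,P$. When $J=0$, setting $R=0$ in (4) defines a differential on $\mathcal P$. We may also use $\Omega,A,dA$ as generators; then $d\Omega=-\frac12[\Omega,\Omega]$. Let $N$ count the factors $A$ and $dA$ in these generators. Let $\kappa$ be the odd derivation with $\kappa(dA)=A$ and $\kappa A=\kappa\Omega=0$.

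**Lemma 1.** *We have $d\kappa+\kappa d=N$. Hence a closed $x\in\mathcal P$ with no term in $\Omega$ alone has the primitive $\kappa N^{-1}x$, which has lower weight.*

*Proof.* Both sides are derivations, and they agree on the generators. ∎

Let $\Theta=e(K;P,P)$. In $\mathcal P$,
$$d\Theta=-e\big(mP+T_AK+\tfrac12[K,K];P,P\big)+2e\big(K;S_AP+\rho(K)P,P\big).$$
The $PPP$ term vanishes by (L). The $AKPP$ and $KKPP$ terms vanish exactly when (Q2) holds. In that case take
$$\tau=\kappa N^{-1}\Theta .\tag{8}$$
Then $\alpha=\theta=\Theta$ and $\iota\Theta=0$, so (7) gives gauge invariance. The cubic part of $\tau$ is
$$-e(\Omega;A,F)+\tfrac23e(mA;A,F)=-e(K+\tfrac13mA;A,F),$$
which yields (2). This proves (i).

If $m=0$ and $e$ is the only coupling, we obtain $L=\frac12(F,*F)-\frac12(Q,*Q)$ with $Q=H-e(\cdot\,;A,F)$. This is the Chapline–Manton theory of Anco's Theorem 5.

Below, $\mathcal P_0$ denotes $\mathcal P$ with the brackets and $\rho$ set to zero. In it, $P=F=dA$ and $dK=-mF$.

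## 4. A normal form for vertices

We now work on Minkowski space and write $K=*H$. The symbol $\approx$ means equality *on shell*, that is, on all formal power series solutions of $E=0$, with arbitrary parameters. Finite-dimensional representations of the Lorentz algebra are completely reducible, so all primitives below may be chosen Lorentz invariant.

### Preliminaries

**(a)** *Every 2-jet satisfying $E=0$ extends to a solution. A form with at most one derivative that vanishes on shell is zero. A 4-form with at most two derivatives that vanishes on shell equals $(\Phi,E)$, with $\Phi$ derivative-free.*

Since $\Box$ is surjective on polynomials, every closed polynomial form of positive form degree can be written as $d\Box\beta=\pm d{*d}(*d\beta)$. As $dE=0$ identically, the lowest Taylor term of $E(\phi)$ is closed. If it has degree $n$, it can thus be cancelled by changing $\phi$ in degree $n+2$. This proves the first assertion. The case of constant forms shows that the components of $E$ can replace some of the second derivatives as jet coordinates. The other assertions follow.

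**(b)** *On shell, a closed $q$-form with $q<4$ and of positive degree in the parameters is exact, with a primitive having one derivative fewer. For $q=0$ it vanishes.*

For constant-coefficient polynomial forms in the jets of unconstrained variables, commuting or anticommuting, this is the algebraic Poincaré lemma [9, §4]. In general, take the part with the most derivatives on the parameters. It is closed under the part of $d$ that acts on parameters only, so it has a primitive for that operator. Subtract $d$ of this primitive and repeat.

Let $\mathcal I$ be the algebra of on-shell forms whose coefficients are polynomials in $F,H$ and their derivatives. Form $\mathcal M=\mathcal I[A,B]$ by freely adjoining symbols $A,B$ of degrees 1 and 2. In $\mathcal M$,
$$dA=F,\qquad dB=H,\qquad dK=-mF,\qquad d{*F}=-m^TH .\tag{9}$$
The algebra $\mathcal I$ vanishes above degree 4, but $\mathcal M$ does not.

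The values of $A,B,K,F$ at a point are arbitrary. This has two consequences. First, $\mathcal M$ embeds in the on-shell forms in degrees at most 4. Second, we may compare coefficients of the products
$$K^i\ (i\le3),\qquad K^iF,\ K^i{*F}\ (i\le2),\qquad H,\quad FF,\quad F{*F},\quad KH,$$
where $K^i$ is a product of $i$ components of $K$. The only relations among them are graded commutativity and the symmetry of the last two in their internal indices.

Call an expression of degree $t$ *small* if it can be written with at most $t-2$ derivatives in each term.

**Lemma 2.** *Let $\ell$ be a small invariant 4-form of polynomial degree $n\ge3$. Let $\alpha\in\mathcal M^5$ be a small closed exterior polynomial in $A,B,K,F,*F$, also of polynomial degree $n$. Suppose that*
$$\delta_0\ell\approx\iota\alpha+\text{exact},$$
*where $\iota$ kills $\mathcal I$. Then $\ell\approx f+d\psi$, where $f$ and $\psi$ are small, $f$ is an exterior polynomial in $A,B,K,F,*F,H$, and $df=\alpha$ in $\mathcal M$.*

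Uniqueness needs only the case $\alpha=0$.

*Proof. Step 1: we find $f$ in $\mathcal M$.* Work on shell. Give $\xi,\chi$ ghost number 1, and introduce a $W$-valued function $\eta$ of ghost number 2. Signs and smallness now refer to total degree, which is form degree plus ghost number. Define an odd derivation $\gamma$, anticommuting with $d$, by
$$\gamma A=-d\xi,\qquad\gamma B=-d\chi,\qquad\gamma\chi=-d\eta,\qquad\gamma\xi=\gamma\eta=0 .$$
The substitution $A\mapsto A+\xi$, $B\mapsto B+\chi+\eta$ defines a chain map $f\mapsto\tilde f$ from $(\mathcal M,d)$ to the forms with differential $d+\gamma$.

This map induces an isomorphism on the cohomology of small elements. To see this, apply the Poincaré lemma to Taylor series. It shows that the jet coordinates can be taken to be $\xi$, $\eta$, the jets of $F$ and $H$, and pairs $y,\gamma y$, where $\gamma y$ has one more derivative than $y$. The field equations constrain only the jets of $F$ and $H$. The contraction $\gamma y\mapsto y$ preserves smallness, so the $\gamma$-cohomology of small forms is the small part of $\mathcal I[\xi,\eta]$.

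Now filter the forms by form degree, and filter $\mathcal M$ by the form degree of the coefficients in $\mathcal I$. The graded differentials are $\gamma$ and $0$, and the graded map is $A\mapsto\xi$, $B\mapsto\eta$. We have just seen that it is an isomorphism on cohomology. The filtrations are finite, so the same holds for $f\mapsto\tilde f$.

Let subscripts denote form degree, and put $\omega_4=\ell$. The hypothesis reads $\gamma\omega_4+d\omega_3=\tilde\alpha_4$. We may take $\omega_3$ small, by integrating all derivatives off the ghosts. If $\gamma\omega_{q+1}+d\omega_q=\tilde\alpha_{q+1}$, then $\tilde\alpha_q-\gamma\omega_q$ is $d$-closed, and (b) writes it as $d\omega_{q-1}$. We obtain a small $\omega=\omega_4+\dots+\omega_0$ with $(d+\gamma)\omega=\tilde\alpha$.

By the isomorphism, $\omega=\tilde f+(d+\gamma)\psi$ with $f,\psi$ small and $df=\alpha$. The 4-form component is $\ell\approx f+d\psi_3$.

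*Step 2: we identify the coefficients.* Let $I\in\mathcal I$ be the coefficient in $f$ of a monomial in $A,B$. It is an invariant $q$-form with at most two derivatives, so it is at most quadratic in the fields. Since $n\ge3$, the monomial is nontrivial and $q\le3$.

Over $\mathbb C$, in the usual spin notation,
$$\Lambda^1\cong\Lambda^3=(\tfrac12,\tfrac12),\qquad \Lambda^2=\Lambda^+\oplus\Lambda^-=(1,0)\oplus(0,1).$$
A constant $I$ is a scalar. The only components of the first derivatives of $F$ and $K$ that transform as forms are $dF$, $d{*F}$, $dK$ and $d{*K}$. These vanish or are given by (9). So a linear $I$ is a combination of $K,F,*F,H$.

A quadratic $I$ involves only undifferentiated $K$ and $F$. Comparing coefficients in $df=\alpha$, and using the linear case, shows that $dI$ also depends only on undifferentiated $K$ and $F$.

For a complex null covector $k$, call $g$ a *wave* with momentum $k$ if it has a single nonzero internal component, either $K=k$ or $F=k\wedge a$ with $k\cdot a=0$. Waves span the values of $(K,F)$, and those in $\Lambda^\pm$ span $\Lambda^\pm$. By (a), we may add $k\otimes g$ to the first derivatives of $(K,F)$ and stay on shell. This does not change $dI$, so the polarization of $I$ satisfies $k\wedge I(g,\cdot)=0$. Hence, for waves $g,g'$ with generic momenta $k,k'$,
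$$I(g,g')\ \text{ is divisible by }\ k\wedge k' .$$

- If $q\le1$, this forces $I=0$.
- If $q=2$, the invariant bilinear maps are spanned by $KK'$, $*(KK')$ and maps $\Lambda^\pm\otimes\Lambda^\pm\to\Lambda^\pm$. A generic $k\wedge k'$ is not an eigenvector of $*$, so only $KK'$ survives.
- If $q=3$, the invariant bilinear maps are spanned by $KF$ and $K{*F}$.

Thus every coefficient is an exterior polynomial. ∎

## 5. Uniqueness

**Lemma 3.** *Consider two deformations, consistent through order $p\ge1$, that agree below order $p$. Suppose that on Minkowski space their Lagrangians of order $p$ differ by $\ell\approx d\psi$, with $\psi$ small. Then an equivalence leaving the lower orders unchanged makes them agree at order $p$, on every spacetime.*

*Proof.* By (a), $\ell=d\psi+(\Phi,E)$ with $\Phi$ derivative-free, so a change of fields removes $\ell$.

The remaining difference $r(\epsilon)$ of the variations $\delta_p\phi$ makes $(r,E)$ exact. Taking the variational derivative in $\phi$ gives $E(r)\approx0$. The field strengths $dr$ therefore satisfy a Klein–Gordon equation $\Box\,dr\approx M\,dr$, with $M$ a constant matrix. If $dr$ were nonzero on shell, the left side would have higher differential order in $\epsilon$ than the right. So $dr\approx0$. By (b) and then (a), $r=d\lambda$, with $\lambda$ derivative-free and linear in $\epsilon$. A change of parameters removes $r$.

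These changes are algebraic, so they make sense for any metric. The variations contain no curvature, and hence now agree on every spacetime. Up to an exact form, the Lagrangians differ by a term $\ell'$ in which curvature multiplies undifferentiated fields. Since $\delta_0\ell'$ is exact, $\partial\ell'/\partial\phi$ is $\delta_0$-invariant. It is homogeneous of positive degree in $\phi$, and $d\epsilon$ is arbitrary at a point. So $\ell'=0$. ∎

*Proof of* (ii). The difference $\ell$ of the two Lagrangians at order $p$ satisfies $\delta_0\ell\approx$ exact. Lemma 2 gives $\ell\approx f+d\psi$ with $df=0$.

Each monomial of the 4-form $f$ has $p+2\ge4$ factors, all of positive form degree. So $f=0$ if $p>2$.

If $p=2$, then $f$ is a quartic polynomial in $A,K$, at most quadratic in $K$. By comparison of coefficients, $df=0$ holds in $\mathcal P_0$. Also $\kappa f=0$, so Lemma 1 gives $Nf=0$. Thus $f$ is a quartic polynomial in $\Omega=K+mA$ alone. It has no term quartic in $K$, so $f=0$.

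Lemma 3 now applies. It also applies at $p=1$ when the cubic vertices coincide. The successive equivalences converge as formal series, which proves the last assertion of (ii). ∎

This completes the proof of Anco's Theorems 4, 5 and 6.

*Remark.* Part (ii) also holds if gauge invariance is assumed for only one metric. In the Noether identity for the difference $(\ell,r)$, the terms with three derivatives on the fields involve neither curvature nor the mass term. So the two-derivative part of $\ell$ and the one-derivative part of $r$ solve the flat massless problem, and can be removed. The terms with two derivatives then show that the one-derivative part of $\ell$ and the remaining $r$ solve that problem too. They have too few derivatives to come from a change of variables, so they vanish up to an exact form. The last paragraph of the proof of Lemma 3 disposes of the rest.

## 6. Classification and obstructions

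### First order

Apply Lemma 2 to $L_3$, with $\alpha=0$. The three factors in each monomial of $f$ have form degrees $1,1,2$. Hence
$$f=\big(\tfrac12[A,A]+\rho(K)A,*F\big)+\big(B,\tfrac12[K,K]+j(A,K)+\tfrac12c(A,A)\big)+\sigma(A,K,F).$$
Here the brackets, $\rho$, $j$ and the skew map $c$ are so far arbitrary, and $\sigma$ has weight at most 2. By (9),
$$\begin{aligned}
df={}&\big(B,\,j(F,K)-[mF,K]\big)+\big(B,\,c(F,A)+j(A,mF)\big)+\tfrac12\big(c(A,A)-m[A,A],\,H\big)\\
&-(S_AF,*F)+\big(j(A,K)-m\rho(K)A,\,H\big)+d\sigma .
\end{aligned}$$
The six terms must vanish separately. The first three give
$$j(u,w)=[mu,w],\qquad c(u,v)=[mu,mv]=m[u,v].$$
The fifth term is then $(T_AK,*K)$. So the fourth and fifth say that $S_u$ and $T_u$ are skew.

In $\mathcal P_0$, the form $d\sigma$ consists of terms of type $AFF$ and a term $e(K;F,F)$, which defines $e$. The latter is zero in $\mathcal M$. The sixth condition is therefore $d\sigma=e(K;F,F)$ in $\mathcal P_0$. Applying $d$ gives $e(mv;v,v)=0$. By Lemma 1, $\sigma$ differs from $-e(K+\frac13mA;A,F)$ by $d$ of a small form. Thus (L) holds, and on shell $L_3$ equals (2) up to $d$ of a small form.

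Conversely, given (L), use the construction of §3 with
$$\tau=-e(K+\tfrac13mA;A,P).$$
Then $\alpha$ equals $\Theta$ plus terms of polynomial degree at least 4. Since $\iota\Theta=0$, formula (7) shows that this is a first-order deformation with vertex (2). By Lemma 3, every first-order deformation is equivalent to one of these.

### Second order

Keep this $\tau$, and suppose that the first-order deformation extends to second order. Let $\ell$ be the quartic Lagrangian of our construction minus that of the extension. Let $\beta\in\mathcal M^5$ be the quartic part of $\alpha$, with $P$ replaced by $F$. It is small, and (7) gives
$$\delta_0\ell\approx\iota\beta+\text{exact}.\tag{10}$$

This equation forces $d\beta=0$. Indeed, applying $\gamma$ to (10) shows that the 4-form component of $\widetilde{d\beta}$ is exact. It contains no differentiated ghosts, so it vanishes, as one sees by taking variational derivatives in the ghosts. Its coefficients of $\eta$ and $\xi\xi$ give $\partial_B\,d\beta=0$ and $\partial_A\partial_A\,d\beta=0$. Every term of degree 6 in $\mathcal M$ contains a $B$ or two $A$'s, so $d\beta=0$.

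Lemma 2 now gives $\beta=df$, where $f$ has four factors and is therefore a polynomial in $A,K$. Then $df$ contains neither $B$ nor $*F$. Comparing with (7), we get $\pi J=0$ and $J_V=0$. This is (Q1).

So $\mathcal P$ is a differential algebra. The rest of the equation $\beta=df$ says that, in $\mathcal P$,
$$d(\tau-f)=\Theta+z,$$
where $z$ is a quintic polynomial in $A,K$. Hence $d\Theta=-dz$. Every term of $d\Theta$ has at least two factors $P$, while every term of $dz$ has at most one. Therefore $d\Theta=0$, which is (Q2).

Conversely, (Q1) and (Q2) give an extension to all orders by (i) and Lemma 3. This proves (iii). ∎

## 7. The correction to the classification

The relations in [1] force $e(mu;v,v')=0$, whereas (L) requires only $e(mv;v,v)=0$. The difference comes from the term $e(mA;A,F)$ in (2). It is a generalized Chern–Simons term, of the kind known from gauged axionic symmetries [10, 11]. We check that it gives deformations outside Anco's list.

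Take $V=W=\mathbb R^2$ with the standard inner product, $m=\mathrm{id}$, zero brackets, $\rho=0$, and
$$e(w;v,v)=(w^1v^2-w^2v^1)\,v^1 .$$
Conditions (L), (Q1) and (Q2) hold, so this defines a deformation to all orders.

For this $m$, every vertex on Anco's list has $e=0$. Under a spacetime reflection combined with $B\mapsto-B$, those vertices and ours transform with opposite signs. So ours could be equivalent to one of them only if it were exact on shell. This remains true if the changes of fields may contain derivatives.

Consider free solutions with $K=-A$, so that $A$ is a Proca field. On them the vertex equals $A^1A^2\,dA^1$. Put
$$A^1=a_1\exp(k_1\cdot x)+a_2\exp(k_2\cdot x),\qquad A^2=a_3\exp(k_3\cdot x),$$
where the complex momenta $k_i$ lie on the mass shell and sum to zero, and $a_i\cdot k_i=0$. The part of an exact form trilinear in $a_1,a_2,a_3$ vanishes, because its total momentum is zero. The trilinear part of our vertex is
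$$a_1\wedge a_3\wedge(k_2-k_1)\wedge a_2 .$$
Choose $a_1\neq0$ in the plane of the momenta, and let $a_2,a_3$ span the orthogonal complement of that plane. Since $k_1\cdot(k_2-k_1)=-\frac32k_1^2\ne0$, the covectors $a_1$ and $k_2-k_1$ are independent. The trilinear part is nonzero, so the vertex is not exact on shell.
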